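\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,left=22mm,right=22mm,top=22mm,bottom=25mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}

\def\<{\langle}
\def\>{\rangle}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of the eddy viscosity limit for L\'evy transport noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luo and Teng showed that, as a L\'evy transport noise of Marcus type is spread over more and more Fourier modes, the stochastic transport equation converges to the heat equation and the stochastic 2D Euler equation converges to the Navier--Stokes equation. We derive both limits from one deterministic energy inequality on finitely many Fourier modes. The proof needs no tightness argument, no change of probability space and no stochastic convolution. It gives mean square convergence, uniformly in time and with a rate. We also give a short construction of the solutions.
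\end{abstract}

\section{Introduction}

This paper is about the equation
\begin{equation}\label{SPDE}
\dd\xi+B(\xi)\,\dd t+\diamond\,\dd L\cdot\nabla\xi=0,\qquad \xi(0)=\xi_0\in L^2(\T^d),
\end{equation}
on $\T^d=\R^d/\Z^d$ and a time interval $[0,T]$. Here $L$ is a divergence-free, pure jump L\'evy vector field and $\diamond$ denotes Marcus integration. Two cases are treated together:
\begin{itemize}
\item[(T)] the linear transport equation, where $d\ge2$ and $B=0$;
\item[(E)] the Euler equation, where $d=2$ and $B(\xi)=\operatorname{div}(\xi\,K*\xi)$.
\end{itemize}
In case (E), $K*\xi=-\nabla^\perp(-\Delta)^{-1}\xi$ is the Biot--Savart velocity, with $\nabla^\perp=(\partial_2,-\partial_1)$ and with $(-\Delta)^{-1}$ vanishing on constants. Luo and Teng \cite{LT} proved that, in a scaling limit of the noise, the solutions of \eqref{SPDE} approach that of
\begin{equation}\label{PDE}
\partial_t\xi+B(\xi)=\kappa\Delta\xi,\qquad \xi(0)=\xi_0,
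\end{equation}
where $\kappa>0$ is the eddy viscosity. Our aim is a simpler proof of this result under the same hypotheses.

\subsection{Motivations}

For Brownian noise, the limit was found by Galeati \cite{Gal} in case (T) and by Flandoli, Galeati and Luo \cite{FGL21} in case (E). The latter authors obtained rates in \cite{FGL24}, using the mild formulation and maximal inequalities for stochastic convolutions; see \cite{LuoTang} for convergence in stronger norms when the noise is rough. For jump noise, Flandoli, Papini and Rehmeier \cite{FPR} studied dissipation of the averaged solution, and \cite{LT} established convergence of the solutions themselves. More recently, Luo, Tang and Teng \cite{LTT} treated white noise solutions by compactness, and Ren, Zhai and Zhu \cite{RZZ} proved well-posedness of the Marcus--Euler equation for bounded vorticity.

In case (E), the proof in \cite{LT} checks Aldous' criterion, passes to a Skorohod representation, transfers the equation to the new space, takes the limit term by term, and invokes uniqueness for the Navier--Stokes equation. We replace all these steps by Proposition \ref{stability}. It says that a path bounded in $L^2$ is close to the solution of \eqref{PDE} as soon as its low Fourier modes nearly satisfy the time-integrated equation. The error in that equation only has to be small in the supremum norm in time, so its jumps play no role, and Doob's inequality is enough to control it. The proposition also yields the well-posedness of \eqref{PDE}.

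Several ingredients come from earlier work. Regarding the martingale as a small forcing and concluding pathwise by Gronwall's lemma is the strategy of \cite{FGL24}. Subtracting the forcing from the solution goes back to Bensoussan and Temam \cite{BT}, and our energy estimate is a truncated form of the uniqueness argument of Lions and Prodi \cite{LP}. Lemma \ref{noise} condenses the computations of \cite[Lemmas 3.5 and 3.6]{LT}, in which the use of Bessel's inequality follows \cite{Gal}. Bounding the high modes by the $L^2$-norm is also done in \cite{LT} for case (T), where the convergence proof is already direct. Our contribution is to make the nonlinear case equally direct, and to shorten the construction of solutions in both cases. No result of these papers is used without proof.

We fix some notation. The pairing on $\T^d$ is $\<\cdot,\cdot\>$, the norm of $L^2=L^2(\T^d)$ is $\|\cdot\|$, and that of $H^s$ is $\|f\|_s=\|(1-\Delta)^{s/2}f\|$. Split $\Z^d_0=\Z^d\setminus\{0\}$ into disjoint sets $\Z^d_+$ and $\Z^d_-=-\Z^d_+$. Put $e_0=1$, $e_k(x)=\sqrt2\cos(2\pi k\cdot x)$ for $k\in\Z^d_+$, and $e_k(x)=\sqrt2\sin(2\pi k\cdot x)$ for $k\in\Z^d_-$. For $\lambda\ge1$, let $\Pi_\lambda$ be the orthogonal projection onto $H_\lambda=\operatorname{span}\{e_l:|l|\le\lambda\}$. Fourier expansion and H\"older's inequality give
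\begin{equation}\label{elementary}
\|f-\Pi_\lambda f\|_{-s}\le\lambda^{-s}\|f\|,\qquad
\|f\|_{-s}\le\|f\|^{1-s}\|f\|_{-1}^{s},\qquad 0\le s\le1.
\end{equation}

\subsection{Structure of noise}

The noise is that of \cite{LT}. For $k\in\Z^d_0$, let $a_{k,1},\dots,a_{k,d-1}$ be an orthonormal basis of $k^\perp$ with $a_{-k,i}=a_{k,i}$. The fields $\sigma_{k,i}=a_{k,i}e_k$ are divergence-free and orthonormal in $L^2(\T^d;\R^d)$. Let $\nu$ be a measure on $\{0<|z|\le1\}\subset\R$ such that
\[
\kappa:=\frac{d-1}{2d}\int z^2\,\nu(\dd z)\in(0,\infty).
\]
On a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\P)$ satisfying the usual conditions, take independent $(\mathcal F_t)$-Poisson random measures $N_{k,i}$ with intensity $\dd s\,\nu(\dd z)$, and set
\[
L(t,x)=\sum_{k,i}\theta_k\sigma_{k,i}(x)\int_0^t\!\int z\,\tilde N_{k,i}(\dd s,\dd z),
\]
where the tilde denotes compensation. We always assume that $\theta=(\theta_k)_{k\in\Z^d_0}$ has finite support, that $\theta_k$ depends only on $|k|$, and that $\|\theta\|_{\ell^2}=1$.

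It is convenient to merge the indices into one mark $q=(k,i,z)$. Let $E$ be the set of marks with $\theta_k\ne0$, and let $\mu$ be the product of counting measure in $(k,i)$ with $\nu$. The $N_{k,i}$ then form a single Poisson random measure $N$ with intensity $\dd s\,\mu(\dd q)$. A jump with mark $q$ moves the fluid by the time-one flow of
\[
h_q=z\theta_k\sigma_{k,i}.
\]
Since $a_{k,i}\cdot k=0$, this field is constant along its own direction. Its time-one flow is therefore $x\mapsto x+h_q(x)$, a measure-preserving map with inverse $x\mapsto x-h_q(x)$. For $\phi\in C^\infty(\T^d)$ we write
\[
J_q\phi(x)=\phi(x+h_q(x))-\phi(x),\qquad
A\phi=\int_E\big(J_q\phi-h_q\cdot\nabla\phi\big)\,\mu(\dd q).
\]

\subsection{Main results}

In this notation, the weak formulation used in \cite{LT} reads as follows.

\begin{definition}\label{solution}
A weak solution of \eqref{SPDE} is an adapted $L^2$-valued process $\xi$, on a stochastic basis carrying $N$, with two properties. First, almost surely, all its Fourier coefficients are c\`adl\`ag and $\sup_{t\le T}\|\xi(t)\|\le\|\xi_0\|$. Second, for each $\phi\in C^\infty(\T^d)$, almost surely for all $t\le T$,
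\begin{equation}\label{weak}
\<\xi(t),\phi\>=\<\xi_0,\phi\>+\int_0^t\big(\<\xi(s),A\phi\>-\<B(\xi(s)),\phi\>\big)\,\dd s
+\int_0^t\!\int_E\<\xi(s-),J_q\phi\>\,\tilde N(\dd s,\dd q).
\end{equation}
\end{definition}

By \eqref{elementary}, a path bounded in $L^2$ has c\`adl\`ag Fourier coefficients if and only if it lies in the Skorohod space $D([0,T];H^{-\eps})$ for one, and then every, $\eps>0$. Thus the definition covers the Euler solutions of \cite[Definition 1.4]{LT} and the transport solutions of \cite[Theorem 3.3]{LT}. The scaling regime is the following.

\begin{hypotheses}\label{hyp}
Each $\theta^n$, $n\ge1$, is finitely supported and radial with $\|\theta^n\|_{\ell^2}=1$, and $\|\theta^n\|_{\ell^\infty}\to0$ as $n\to\infty$.
\end{hypotheses}

Below, $\xi^n$ is any weak solution of \eqref{SPDE} with $\theta=\theta^n$. Its stochastic basis may depend on $n$.

\subsubsection{Stochastic linear transport equations}

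The first statement contains \cite[Theorem 1.2]{LT}.

\begin{theorem}\label{thmT}
In case {\rm(T)}, assume Hypotheses \ref{hyp} and let $\xi(t)=\mathrm e^{\kappa t\Delta}\xi_0$. For $0<\eps\le1$,
\begin{equation}\label{rate}
\E\sup_{t\le T}\|\xi^n(t)-\xi(t)\|_{-\eps}^2\le C\,\|\theta^n\|_{\ell^\infty}^{2\eps/(d+7)},
\end{equation}
where $C$ depends only on $d,\nu,T$ and $\|\xi_0\|$. In particular, $\xi^n\to\xi$ in $L^2(\Omega;L^\infty([0,T];H^{-\eps}))$ for every $\eps>0$.
\end{theorem}

\subsubsection{Stochastic 2D Euler equations}

The second statement contains \cite[Theorem 1.6]{LT}, which asserts convergence in law.

\begin{theorem}\label{thmE}
In case {\rm(E)}, assume Hypotheses \ref{hyp}. The Navier--Stokes equation \eqref{PDE} has a unique solution $\xi$ bounded in $L^2$, and \eqref{rate} holds with $d=2$. In particular, for every $\eps>0$, the laws of $\xi^n$ are tight in $D([0,T];H^{-\eps})$ and converge weakly to $\delta_\xi$.
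\end{theorem}

We have not tried to optimize the exponent in \eqref{rate}. To make the paper independent of \cite{LT}, we also prove that solutions exist; case (E) below is \cite[Theorem 1.5]{LT}.

\begin{theorem}\label{thmX}
For every $\xi_0\in L^2$, equation \eqref{SPDE} has a weak solution. In case {\rm(T)} there is one on any given stochastic basis carrying $N$.
\end{theorem}

In case (T), \cite[Theorem 3.3]{LT} also represents a solution through a stochastic flow and deduces that its $L^2$-norm is constant. We neither need nor reprove these additional facts.

The paper is arranged as follows. Section \ref{prelim} contains two elementary estimates, and Section \ref{scaling} proves Theorems \ref{thmT} and \ref{thmE}. Section \ref{existence}, which is independent of Section \ref{scaling}, proves Theorem \ref{thmX}.

\section{Preliminaries}\label{prelim}

\subsection{Estimates on the noise}

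\begin{lemma}\label{noise}
There is $C=C(d,\nu)$ such that, for all $\phi\in C^\infty(\T^d)$ and $f\in L^2$,
\[
\|A\phi-\kappa\Delta\phi\|_{L^\infty}\le C\|\theta\|_{\ell^\infty}\|\phi\|_{C^3},\qquad
\int_E\<f,J_q\phi\>^2\,\mu(\dd q)\le C\|\theta\|_{\ell^\infty}^2\|f\|^2\|\phi\|_{C^2}^2.
\]
\end{lemma}

\begin{proof}
The matrix $\sum_k\theta_k^2\,k\otimes k/|k|^2$ has trace one and is invariant under permutations and sign changes of the coordinates, so it equals $I/d$. Since $e_k^2+e_{-k}^2=2$,
\[
\sum_{k,i}\theta_k^2\,\sigma_{k,i}\otimes\sigma_{k,i}=\sum_k\theta_k^2\Big(I-\frac{k\otimes k}{|k|^2}\Big)=\frac{d-1}{d}I,
\qquad\text{hence}\qquad \int_E h_q\otimes h_q\,\mu(\dd q)=2\kappa I.
\]
Moreover $\|h_q\|_{L^\infty}\le\sqrt2\,|z\theta_k|$ and $|z|\le1$, so that
\begin{equation}\label{moments}
\int_E\|h_q\|_{L^\infty}^p\,\mu(\dd q)\le C\|\theta\|_{\ell^\infty}^{p-2},\qquad p=3,4.
\end{equation}
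By Taylor's formula, $J_q\phi-h_q\cdot\nabla\phi$ differs from $\frac12(h_q\otimes h_q):\nabla^2\phi$ by at most $C|h_q|^3\|\phi\|_{C^3}$. Integration in $q$ gives the first estimate. Taylor's formula also gives
\[
\<f,J_q\phi\>^2\le2z^2\|\theta\|_{\ell^\infty}^2\<f\nabla\phi,\sigma_{k,i}\>^2+C\|h_q\|_{L^\infty}^4\|f\|^2\|\phi\|_{C^2}^2.
\]
The second estimate follows from \eqref{moments} and Bessel's inequality $\sum_{k,i}\<f\nabla\phi,\sigma_{k,i}\>^2\le\|f\nabla\phi\|^2$.
\end{proof}

\subsection{Estimate on the nonlinearity}

\begin{lemma}\label{nonlinear}
If $\|f\|,\|g\|\le M$, then $\|B(f)-B(g)\|_{-2}\le CM\|f-g\|_{-1/2}$ with an absolute constant $C$. If $f$ is smooth, then $\<B(f),f\>=0$.
\end{lemma}

\begin{proof}
Only case (E) needs a proof. Let $u=K*f$ and $v=K*g$. The second claim follows from $\operatorname{div}u=0$. For the first, use the vorticity identity $B(f)=\nabla^\perp\cdot\operatorname{div}(u\otimes u)$, which holds for smooth $f$ and extends to $f\in L^2$ by density. It gives
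\[
\|B(f)-B(g)\|_{-2}\le C\|u\otimes u-v\otimes v\|\le C\big(\|u\|_{L^4}+\|v\|_{L^4}\big)\|u-v\|_{L^4}.
\]
The Sobolev embedding $H^{1/2}(\T^2)\subset L^4(\T^2)$ shows that $\|K*w\|_{L^4}\le C\|w\|_{-1/2}$. Apply this to $w=f$, $g$ and $f-g$.
\end{proof}

\section{Scaling limits}\label{scaling}

\subsection{Stability of the limit equation}

For a bounded measurable path $f:[0,T]\to L^2$, define the residual
\[
R_f(t)=f(t)-\xi_0-\int_0^t\big(\kappa\Delta f(s)-B(f(s))\big)\,\dd s\ \in H^{-2}.
\]
Such a path is a solution of \eqref{PDE} when $R_f\equiv0$; this is the usual weak formulation.

\begin{proposition}\label{stability}
Let $f,g:[0,T]\to L^2$ be measurable, with $\|f(t)\|,\|g(t)\|\le M$ for all $t$. There is $C=C(\kappa,M,T)$ such that, for every $\lambda\ge1$,
\[
\sup_{t\le T}\|f(t)-g(t)\|_{-1}^2\le C\Big(\sup_{t\le T}\big\|\Pi_\lambda(R_f-R_g)(t)\big\|^2+\frac1\lambda\Big).
\]
\end{proposition}

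\begin{proof}
Denote the bracket on the right by $\eta$, and put
\[
w=f-g,\qquad r=\Pi_\lambda(R_f-R_g),\qquad y=\Pi_\lambda w-r.
\]
By the definition of the residuals, $y(t)=\int_0^t\Pi_\lambda(\kappa\Delta w-B(f)+B(g))\,\dd s$. Hence $y$ is a Lipschitz path in the finite-dimensional space $H_\lambda$, with $y(0)=0$ and, for a.e.\ $t$,
\[
y'=\kappa\Delta y+F,\qquad F=\kappa\Delta r-\Pi_\lambda\big(B(f)-B(g)\big).
\]
Since $w=y+r+(w-\Pi_\lambda w)$, the first inequality in \eqref{elementary} gives
\begin{equation}\label{split}
\|w\|_{-s}^2\le C\big(\|y\|_{-s}^2+\eta\big),\qquad s=\tfrac12,\,1.
\end{equation}
By Lemma \ref{nonlinear}, \eqref{split} and the second inequality in \eqref{elementary},
\[
\|F\|_{-2}^2\le C\big(\|r\|^2+\|w\|_{-1/2}^2\big)\le C\big(\|y\|\,\|y\|_{-1}+\eta\big).
\]
Now pair the equation for $y$ with $2(1-\Delta)^{-1}y$ and use Young's inequality twice:
\begin{align*}
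\frac{\dd}{\dd t}\|y\|_{-1}^2
&\le2\kappa\|y\|_{-1}^2-2\kappa\|y\|^2+2\|y\|\,\|F\|_{-2}\\
&\le2\kappa\|y\|_{-1}^2-\kappa\|y\|^2+C\big(\|y\|\,\|y\|_{-1}+\eta\big)
\le C\big(\|y\|_{-1}^2+\eta\big).
\end{align*}
Gronwall's lemma yields $\sup_t\|y(t)\|_{-1}^2\le C\eta$, and \eqref{split} with $s=1$ finishes the proof.
\end{proof}

As a by-product we recover the classical well-posedness of the limit equation.

\begin{corollary}\label{wellposed}
Equation \eqref{PDE} has exactly one solution $\xi$ that is bounded in $L^2$. It is continuous in $H^{-1}$ and satisfies $\|\xi(t)\|\le\|\xi_0\|$.
\end{corollary}

\begin{proof}
Uniqueness follows by letting $\lambda\to\infty$ in Proposition \ref{stability}. For existence, solve $g_n'=\kappa\Delta g_n-\Pi_nB(g_n)$ in $H_n$ with $g_n(0)=\Pi_n\xi_0$. By Lemma \ref{nonlinear} the norm $\|g_n\|$ does not increase, so $g_n$ is global. Since $\Pi_\lambda R_{g_n}=0$ for $n\ge\lambda$, Proposition \ref{stability} shows that $(g_n)$ is Cauchy in $C([0,T];H^{-1})$. Its limit $\xi$ inherits the $L^2$-bound. By \eqref{elementary} the convergence is also uniform in $H^{-1/2}$, so Lemma \ref{nonlinear} gives $\Pi_\lambda R_\xi=0$ for every $\lambda$.
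\end{proof}

\subsection{Proof of the scaling limits}

\begin{proof}[Proof of Theorems \ref{thmT} and \ref{thmE}]
Let $\xi$ be given by Corollary \ref{wellposed}; in case (T) it is $\mathrm e^{\kappa t\Delta}\xi_0$. Fix $n$, write $\vartheta=\|\theta^n\|_{\ell^\infty}\le1$, and define $A$, $J_q$, $E$ with $\theta=\theta^n$. Equation \eqref{weak} says that
\[
\<R_{\xi^n}(t),\phi\>=\int_0^t\<\xi^n(s),A\phi-\kappa\Delta\phi\>\,\dd s+\int_0^t\!\int_E\<\xi^n(s-),J_q\phi\>\,\tilde N(\dd s,\dd q).
\]
Recall that $\|\xi^n(s)\|\le\|\xi_0\|$. Doob's inequality, the It\^o isometry and Lemma \ref{noise} therefore give
\[
\E\sup_{t\le T}\<R_{\xi^n}(t),\phi\>^2\le C\vartheta^2\|\phi\|_{C^3}^2.
\]
We sum this over the $O(\lambda^d)$ functions $\phi=e_l$ with $|l|\le\lambda$, for which $\|e_l\|_{C^3}\le C\lambda^3$. Applying Proposition \ref{stability} to almost every path, with $f=\xi^n$ and $g=\xi$, we obtain
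\[
\E\sup_{t\le T}\|\xi^n(t)-\xi(t)\|_{-1}^2\le C\big(\lambda^{d+6}\vartheta^2+\lambda^{-1}\big).
\]
The choice $\lambda=\vartheta^{-2/(d+7)}$ proves \eqref{rate} for $\eps=1$. The case $\eps<1$ follows from \eqref{elementary}, the bound $\|\xi^n-\xi\|\le2\|\xi_0\|$ and Jensen's inequality. For $\eps>1$, convergence follows from $\|\cdot\|_{-\eps}\le\|\cdot\|_{-1}$.

Finally, the Skorohod distance is at most the uniform distance. So the laws of $\xi^n$ on $D([0,T];H^{-\eps})$ converge weakly to $\delta_\xi$, and a weakly convergent sequence of laws on a Polish space is tight.
\end{proof}

\begin{remark}\rm
Suppose that $\xi^n$ starts from $\xi_0^n$, where $\xi_0^n\rightharpoonup\xi_0$ in $L^2$. Then $R_{\xi^n}$ has the extra term $\xi_0^n-\xi_0$, and $\|\Pi_\lambda(\xi_0^n-\xi_0)\|\to0$ for each $\lambda$. Letting $n\to\infty$ and then $\lambda\to\infty$ shows that the convergence statements of both theorems remain true.
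\end{remark}

\section{Existence of weak solutions}\label{existence}

The construction differs from that of \cite{LT} in two ways. First, we project the true jump map instead of exponentiating a projected vector field. The approximations then have the correct jumps when tested against low modes, and there are no approximate Marcus maps whose convergence must be proved. Second, we keep the noise fixed and enlarge the probability space, following the stable convergence method of Jacod and M\'emin \cite{JM} and Pellaumail \cite{Pel}. The stochastic integral is identified by regularizing its integrand in time, as in Bensoussan \cite{Ben}.

Throughout this section $\theta$ is fixed and $M=\|\xi_0\|$. Constants may depend on $d,\theta,\nu,M,T$ and on the test function $\phi$. Since there are finitely many pairs $(k,i)$, Taylor's formula in $z$ gives
\begin{equation}\label{taylor}
\|J_q\phi\|_1\le C|z|,\qquad \|J_q\phi-h_q\cdot\nabla\phi\|_1\le Cz^2.
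\end{equation}

\subsection{Approximate solutions}

On a given stochastic basis, let $\mathcal P$ be the set of predictable $L^2$-valued processes bounded by $M$. For $f\in\mathcal P$, let $I^\phi_t(f)$ be the right-hand side of \eqref{weak} with $f(s)$ in place of both $\xi(s)$ and $\xi(s-)$. We set
\[
D^\phi_t(f)=\<f(t),\phi\>-I^\phi_t(f),\qquad [f]^2=\E\int_0^T\|f(t)\|_{-1/2}^2\,\dd t,
\]
and write $|\cdot|_T$ for the norm of $L^2(0,T)$. By \eqref{taylor}, Lemma \ref{nonlinear} and the It\^o isometry,
\begin{equation}\label{lip}
\E\,|D^\phi(f)-D^\phi(g)|_T^2\le C\,[f-g]^2,\qquad f,g\in\mathcal P.
\end{equation}
It is enough to solve the equation for almost every time, as the next lemma shows.

\begin{lemma}\label{version}
If some $f\in\mathcal P$ satisfies $|D^{e_l}(f)|_T=0$ a.s.\ for every $l\in\Z^d$, then \eqref{SPDE} has a weak solution on the same basis.
\end{lemma}

\begin{proof}
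The processes $c_l(t)=I_t^{e_l}(f)$ are adapted and c\`adl\`ag, and a.s.\ have no jump at $T$. Almost surely, $c_l(t)=\<f(t),e_l\>$ for all $l$ and a.e.\ $t$. By Fatou's lemma, the bound $\sum_lc_l(t)^2\le M^2$ then extends to every $t\le T$. Put $\xi=\sum_lc_le_l$. We have $\xi(t)=\xi(t-)=f(t)$ for a.e.\ $(\omega,t)$, so \eqref{weak} holds for trigonometric polynomials. These are dense in $C^3$, and Lemmas \ref{noise} and \ref{nonlinear} with Doob's inequality extend \eqref{weak} to all smooth $\phi$.
\end{proof}

\begin{lemma}\label{approx}
There are $f_n\in\mathcal P$, adapted to the filtration generated by $N$, such that
\begin{itemize}
\item[\rm(a)] $\E\,|D^{e_l}(f_n)|_T^2\to0$ as $n\to\infty$, for every $l\in\Z^d$;
\item[\rm(b)] $\rho(\delta):=\sup_n\sup_{|t-s|\le\delta}\E\|f_n(t)-f_n(s)\|_{-1/2}^2\to0$ as $\delta\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E_n=\{q\in E:|z|>1/n\}$, a set of finite measure, and let $b_n=\int_{E_n}h_q\,\mu(\dd q)$. Almost surely, $N$ has finitely many atoms in $(0,T]\times E_n$, at distinct times. Define a c\`adl\`ag path $\xi_n$ in $H_n$, starting from $\Pi_n\xi_0$, by
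\[
\xi_n'=\Pi_n\big(b_n\cdot\nabla\xi_n-B(\xi_n)\big)\ \text{ between atoms},\qquad
\xi_n(s)=\Pi_n\big[\xi_n(s-)\circ(\mathrm{id}-h_q)\big]\ \text{ at an atom }(s,q).
\]
The differential equation preserves the $L^2$-norm because $\operatorname{div}b_n=0$, and the jumps do not increase it. Hence $\xi_n$ is global and $\|\xi_n\|\le M$. We take $f_n(t)=\xi_n(t-)$, which equals $\xi_n(t)$ a.s.\ for each $t$.

For $\phi\in H_n$, the jump of $\<\xi_n,\phi\>$ at an atom $(s,q)$ is exactly $\<\xi_n(s-),J_q\phi\>$. After compensating these jumps, we see that $\xi_n$ satisfies \eqref{weak} for such $\phi$, with $E$ replaced by $E_n$ both in the stochastic integral and in the definition of $A$. By \eqref{taylor}, the omitted terms give
\[
\E\,|D^\phi(f_n)|_T^2\le C\int_{|z|\le1/n}z^2\,\nu(\dd z),
\]
which proves (a). The same equation gives $\E\<f_n(t)-f_n(s),e_l\>^2\le C_l|t-s|$ for $|l|\le n$, with $C_l$ independent of $n$; for $|l|>n$ the left side vanishes. By \eqref{elementary}, $\rho(\delta)\le C_\lambda\delta+4M^2/\lambda$ for every $\lambda\ge1$. This proves (b).
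\end{proof}

\subsection{Proof of weak existence}

\begin{proof}[Proof of Theorem \ref{thmX} in case {\rm(T)}]
We use weak compactness, as in \cite{Gal}. The set $\mathcal P$ is bounded, closed and convex in the Hilbert space $L^2(\Omega\times(0,T);L^2)$, so a subsequence of $(f_n)$ converges weakly to some $f\in\mathcal P$. Since $B=0$, the map $D^{e_l}$ is affine, and it is continuous by \eqref{lip}. It is therefore weakly continuous, and Lemma \ref{approx}(a) gives $D^{e_l}(f)=0$. Now apply Lemma \ref{version}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmX} in case {\rm(E)}]
A Poisson random measure can be built from countably many independent real random variables, so we may realize $N$ on $\Omega=[0,1]$ with Lebesgue measure $\P$. Let
\[
X=\big\{g\in L^2(0,T;L^2):\ \|g(t)\|\le M\text{ for a.e. }t\big\}
\]
with the weak topology. This is a compact metrizable space, and each $f_n$ is an $X$-valued random variable.

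\smallskip
\textbf{Step 1: The limit measure.}
Along a subsequence, the laws of $(\omega,f_n(\omega))$ on the compact space $\bar\Omega=\Omega\times X$ converge weakly to some $\bar\P$, whose first marginal is $\P$. Denote the coordinates on $\bar\Omega$ by $(\omega,f)$. We claim that
\begin{equation}\label{stable}
\E\,F(\omega,f_n)\to\bar\E\,F(\omega,f)
\end{equation}
for every bounded $F$ that is measurable in its first variable and continuous in its second. Indeed, $\omega\mapsto F(\omega,\cdot)$ is a bounded measurable map into the separable Banach space $C(X)$. It can thus be approximated in $L^1(\P;C(X))$ by continuous maps, for which \eqref{stable} holds. The approximation error is uniform in $n$, since all first marginals equal $\P$.

\smallskip
\textbf{Step 2: The stochastic basis.}
Let $\mathcal G_t$ be generated on $\bar\Omega$ by $N|_{(0,t]\times E}$ and $\mathbf 1_{[0,t]}f$. Let $U$ and $V$ be bounded measurable functions of $N|_{(t,\infty)\times E}$ and $N|_{(0,t]\times E}$ respectively, and let $\Psi\in C(X)$. Since $f_n$ is adapted to $N$,
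\[
\E\big[UV\Psi(\mathbf 1_{[0,t]}f_n)\big]=\E[U]\;\E\big[V\Psi(\mathbf 1_{[0,t]}f_n)\big].
\]
By \eqref{stable}, the same identity holds for $f$ under $\bar\P$. A monotone class argument shows that $N|_{(t,\infty)\times E}$ is independent of $\mathcal G_t$. Applying this at time $t+\delta$ and letting $\delta\downarrow0$ gives independence of $\mathcal G_{t+}$. So $N$ is a Poisson random measure for the usual augmentation of $(\mathcal G_t)$.

For $m\ge2$, put $\tau=T/m$ and $t_j=j\tau$, and define the delayed step function
\[
S_mg=\sum_{j=1}^{m-1}g^j\,\mathbf 1_{(t_j,t_{j+1}]},\qquad g^j=\frac1\tau\int_{t_{j-1}}^{t_j}g(s)\,\dd s.
\]
The operators $S_m$ are contractions of $L^2(0,T;L^2)$. They converge to the identity on continuous paths, and hence on all paths. By dominated convergence, $S_mf\to f$ in $L^2(\bar\Omega\times(0,T);L^2)$. Each $S_mf$ is predictable, so $f$ agrees a.e.\ with an element of $\mathcal P$ on the new basis, still denoted by $f$. For the approximations, Jensen's inequality gives
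\begin{equation}\label{steps}
\sup_n\,[S_mf_n-f_n]^2\le\tau M^2+T\rho(2\tau).
\end{equation}

\smallskip
\textbf{Step 3: Passage to the limit.}
Fix $\phi=e_l$. The $L^2$-valued c\`adl\`ag martingale $Y(t)=\int_0^t\int_EJ_q\phi\,\tilde N(\dd s,\dd q)$ depends on $\omega$ only. For $g=f_n$ on $\Omega$, and for $g=f$ on $\bar\Omega$, the stochastic integral in $D_t^\phi(S_mg)$ is the finite sum
\[
\sum_{j=1}^{m-1}\big\<g^j,\,Y(t\wedge t_{j+1})-Y(t\wedge t_j)\big\>.
\]
This formula makes sense for every $g\in X$, and we use it to define
\[
F_m(\omega,g)=1\wedge|D^\phi(S_mg)|_T,\qquad(\omega,g)\in\Omega\times X.
\]
Along a convergent sequence in $X$, each $g^j$ converges weakly in $L^2$, hence strongly in $H^{-1/2}$. By Lemma \ref{nonlinear}, $D_t^\phi(S_mg)$ then converges for every $t$, and it is bounded uniformly in $t$ and $g$ for fixed $\omega$. So $F_m$ is continuous in $g$, and \eqref{stable} applies to it. Using \eqref{lip} on both bases, then Lemma \ref{approx}(a) and \eqref{steps}, we find
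\begin{align*}
\bar\E\big[1\wedge|D^\phi(f)|_T\big]
&\le C[S_mf-f]+\lim_{n}\E\,F_m(\omega,f_n)\\
&\le C[S_mf-f]+\limsup_{n}\Big(\E\,|D^\phi(f_n)|_T+C[S_mf_n-f_n]\Big)\\
&\le C[S_mf-f]+C\big(\tau M^2+T\rho(2\tau)\big)^{1/2}.
\end{align*}
As $m\to\infty$, the last line tends to zero by Step 2 and Lemma \ref{approx}(b). Thus $|D^{e_l}(f)|_T=0$ a.s.\ for every $l$, and Lemma \ref{version} provides the solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} A. Bensoussan, Stochastic Navier--Stokes equations. \emph{Acta Appl. Math.} \textbf{38} (1995), 267--304.

\bibitem{BT} A. Bensoussan, R. Temam, \'Equations stochastiques du type Navier--Stokes. \emph{J. Funct. Anal.} \textbf{13} (1973), 195--222.

\bibitem{FGL21} F. Flandoli, L. Galeati, D. Luo, Scaling limit of stochastic 2D Euler equations with transport noises to the deterministic Navier--Stokes equations. \emph{J. Evol. Equ.} \textbf{21} (2021), 567--600.

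\bibitem{FGL24} F. Flandoli, L. Galeati, D. Luo, Quantitative convergence rates for scaling limit of SPDEs with transport noise. \emph{J. Differential Equations} \textbf{394} (2024), 237--277.

\bibitem{FPR} F. Flandoli, A. Papini, M. Rehmeier, Average dissipation for stochastic transport equations with L\'evy noise. arXiv:2402.08461.

\bibitem{Gal} L. Galeati, On the convergence of stochastic transport equations to a deterministic parabolic one. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{8} (2020), 833--868.

\bibitem{JM} J. Jacod, J. M\'emin, Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e. \emph{S\'eminaire de Probabilit\'es} \textbf{15} (1981), 529--546.

\bibitem{LP} J.-L. Lions, G. Prodi, Un th\'eor\`eme d'existence et unicit\'e dans les \'equations de Navier--Stokes en dimension 2. \emph{C. R. Acad. Sci. Paris} \textbf{248} (1959), 3519--3521.

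\bibitem{LuoTang} D. Luo, B. Tang, Anomalous regularity and scaling limit by rough transport noise for stochastic 2D fluid models on the torus. arXiv:2611.12003.

\bibitem{LTT} D. Luo, B. Tang, F. Teng, Particle approximation and scaling limit of white noise solutions to 2D Euler equations with L\'evy transport noise. arXiv:2612.22105.

\bibitem{LT} D. Luo, F. Teng, Eddy viscosity by L\'evy transport noises. arXiv:2510.13463.

\bibitem{Pel} J. Pellaumail, Solutions faibles et semi-martingales. \emph{S\'eminaire de Probabilit\'es} \textbf{15} (1981), 561--586.

\bibitem{RZZ} C. Ren, J. Zhai, J. Zhu, The stochastic Euler equations driven by jump noise. arXiv:2612.26223.

\end{thebibliography}

\end{document}
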